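\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\mathrm{A}} \newcommand{\Aut}{\mathrm{Aut}} \newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\Sym}{\mathrm{Sym}} \newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Cen}{\mathbf{C}} \newcommand{\Nor}{\mathbf{N}} \newcommand{\Rad}{\mathbf{R}}
\newcommand{\fpr}{\mathrm{fpr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Factorizations of Finite Groups and Nonsolvable Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

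\begin{abstract}
Khukhro and Shumyatsky proved in 2015 that the nonsolvable length of a finite group $G=HK$ is bounded in terms of the generalized Fitting heights of $H$ and $K$, provided that $H$ and $K$ have coprime orders. We remove the coprimality hypothesis: if both heights are at most $h$, then $G$ has nonsolvable length $O(h\log h)$. This is best possible up to the logarithm. If the nonabelian composition factors of $G$ have high rank, then the same bound holds with the nonsolvable lengths of $H$ and $K$ in place of their heights.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. A \emph{factorization} of a group $G$ is an equality $G=HK$ with subgroups $H$ and $K$, the \emph{factors}. By the theorem of Wielandt~\cite{Wielandt1958} and Kegel~\cite{Kegel1961}, a group with two nilpotent factors is solvable. The factorization $\A_5=\mathrm{C}_5\A_4$ shows that solvability is lost as soon as one factor has Fitting height two, and so one asks how far from solvable a product can be.

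Call a group \emph{semisimple} if it is a direct product of nonabelian simple groups. The \emph{nonsolvable length} $\lambda(G)$ is the least number of nonsolvable factors in a normal series of $G$ whose factors are all solvable or semisimple. The \emph{generalized Fitting height} $h^*(G)$ is the length of the ascending generalized Fitting series of $G$; for solvable $G$ it is the Fitting height. We settle the following problem.

\begin{problem}\label{Prb}
Is $\lambda(G)$ bounded in terms of $h^*(H)$ and $h^*(K)$ for all factorizations $G=HK$?
\end{problem}

Bounds for the nonsolvable length go back to the work of Hall and Higman~\cite{HH1956} on the restricted Burnside problem; see~\cite{KS2015a}. For solvable products of subgroups of coprime orders, the Fitting height was studied by Casolo, Jabara and Spiga~\cite{CJS2014}. Khukhro and Shumyatsky~\cite{KS2015b} then answered Problem~\ref{Prb} affirmatively when $|H|$ and $|K|$ are coprime, with an exponential bound. Mutually permutable products are treated in~\cite{MV}. Coprimality ensures that $N=(H\cap N)(K\cap N)$ for each normal subgroup $N$, and this fails for general factorizations. To our knowledge no bound was known in general, even for solvable factors. In that case Kazarin~\cite{Kazarin1986} determined which simple groups can occur in $G$, but not how many layers they can form.

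Our main result imposes no condition on the factorization. Logarithms are to base $2$.

\begin{theorem}\label{ThmMain}
There is an absolute constant $c$ with the following property. If $G=HK$, and $h\geqslant1$ is an upper bound for $h^*(H)$ and $h^*(K)$, then $\lambda(G)\leqslant c\,h\log(2h)$.
\end{theorem}

The heights of the factors cannot in general be replaced by their nonsolvable lengths (Example~\ref{ExWreath}). The next theorem shows that only simple groups of small rank are responsible for this. We say that a simple group has \emph{high rank} if it is an alternating group of degree at least $42$ or a classical group of dimension at least $42$.

\begin{theorem}\label{ThmHigh}
There is an absolute constant $c$ with the following property. Suppose that $G=HK$ and that every nonabelian composition factor of $G$ has high rank. If $l\geqslant1$ is an upper bound for $\lambda(H)$ and $\lambda(K)$, then $\lambda(G)\leqslant c\,l\log(2l)$.
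\end{theorem}

Our choice of primitive prime divisors in Lemma~\ref{LemPrimes} draws on the reduction used by Guralnick, Li, Wang and Xia~\cite{GLWX}, following~\cite{LPS1990,LX}, to complete the classification of factorizations of almost simple groups. There one selects a few primitive prime divisors, for which outer automorphisms cannot account. Each must divide the order of a factor, and a factor that receives two of them is severely restricted. We make a similar count of primes at a randomly chosen simple factor of a chief factor of an arbitrary group. The tables of~\cite{GLWX} are not needed. The classification of finite simple groups enters through Lemma~\ref{LemPrimes}, the solvability of the outer automorphism groups of simple groups, their $2$-generation, and the divisibility of their orders by $4$.

We also record an application. Regular subgroups of a holomorph $N{:}\Aut(N)$ describe Hopf--Galois structures of type $N$ and skew braces with additive group $N$. If such a subgroup is nilpotent, then $N$ is solvable~\cite{TQ2020}. The following extends this to arbitrary height.

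\begin{corollary}\label{CorHol}
Let $Y$ be a subgroup of $N{:}\Aut(N)$ that is transitive on $N$, and let $h\geqslant1$ be an upper bound for $h^*(Y)$. Then $\lambda(N)\leqslant c\,h\log(2h)$, with $c$ as in Theorem~$\ref{ThmMain}$.
\end{corollary}

Section~\ref{SecPre} contains remarks on these results, the preliminary lemmas and an outline of the argument. The proofs are carried out in Sections~\ref{SecTower}--\ref{SecProof}.

\section{Preliminaries, approaches, and remarks}\label{SecPre}

For a prime $r$, we write $a_r$ for the $r$-part of a positive integer $a$. An \emph{$r$-element} is an element of $r$-power order. The proportion of points fixed by a permutation $x$ is denoted by $\fpr(x)$, and the solvable radical of $G$ by $\Rad(G)$.

\subsection{Remarks on the main results}

The following example is well known.

\begin{example}\label{ExWreath}
Let $G_k$ be the $k$-fold iterated wreath product of $\A_5$, acting on $5^k$ points. Then $\lambda(G_k)=h^*(G_k)=k$. Put $H_1=\mathrm{C}_5$ and $K_1=\A_4$, and form $H_{k+1}=\mathrm{C}_5\wr H_k$ and $K_{k+1}=\A_4\wr K_k$ with respect to the action on $5^k$ points. Then $G_k=H_kK_k$, where $H_k$ is nilpotent and $K_k$ is solvable of Fitting height at most $2k$.
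\end{example}

Thus both heights are needed in Theorem~\ref{ThmMain}, some restriction on the composition factors is needed in Theorem~\ref{ThmHigh}, and no bound in Theorem~\ref{ThmMain} can be sublinear. The trivial factorizations of the iterated wreath products of $\A_{42}$ show the same for Theorem~\ref{ThmHigh}.

We do not know whether the logarithms can be removed. In the coprime case, \cite{KS2015b} also bounds $h^*(G)$ in terms of $h^*(H)$ and the derived length of $K$. We do not decide whether that statement survives without coprimality.

\subsection{Arithmetic results}

By Zsigmondy's theorem, if $p$ is a prime and $e>6$, then $p^e-1$ has a \emph{primitive prime divisor}, that is, a prime $r$ modulo which $p$ has order $e$. In particular, $r\equiv1\pmod e$.

\begin{lemma}\label{LemPrimes}
There is a constant $\theta$ with $3/4\leqslant\theta<1$, and for each nonabelian simple group $T$ a set $\sigma(T)$ of three prime divisors of $|T|$, such that the following statements hold.
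\begin{enumerate}[{\rm(a)}]
\item $|\Aut(T)|_r\leqslant|T|_r^8$ for each $r\in\sigma(T)$.
\item Let $T$ be a transitive permutation group, and let $x$ be a permutation normalizing $T$ and inducing a nontrivial $r$-element of $\Aut(T)$, where $r\in\sigma(T)$. Then $\fpr(x)\leqslant\theta$.
\item If $T$ has high rank, then the primes in $\sigma(T)$ are at least $7$, and for distinct $r,s\in\sigma(T)$ there is no $\{r,s\}$-subgroup of $\Aut(T)$ of order divisible by $rs$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(b) we may pass to a system of maximal blocks of $T\langle x\rangle$, as this does not decrease $\fpr(x)$. The centralizer of $T$ in the resulting primitive group is cyclic and normal, and hence trivial. So we may assume that $T\langle x\rangle$ is primitive and almost simple. If $T$ is not alternating, then every nonidentity element moves at least a third of the points, by Liebeck and Saxl~\cite[Theorem~2]{LS1991}. Finitely many groups can be absorbed into $\theta$. Thus~(b) needs checking only for $\A_n$ with $n\geqslant42$.

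\textsf{Case 1:} $T=\A_n$ with $n\geqslant42$. There are at least five primes in $(n/2,n]$ by~\cite{Ramanujan1919}, so we may choose $\sigma(T)$ inside $(n/2,n-3]$. Part~(a) is clear. In~(b), $x$ is an $r$-cycle of $\A_n$. Two $r$-cycles whose supports cover $\{1,\dots,n\}$ generate a primitive group, which is $\A_n$ by Jordan's theorem. They are conjugate and have no common fixed point in the given action, so $\fpr(x)\leqslant1/2$. A subgroup as in~(c), with $r>s$, would have order $rs$ and normalize a subgroup of order $r$. But $s$ does not divide $r(r-1)(n-r)!$.

\textsf{Case 2:} $T$ is classical, with natural module of dimension $n\geqslant42$ over the field of order $Q=p^f$. Choose three integers $e$ in $(n/2,n-2]$, congruent to $3$ modulo $6$ if $T$ is unitary and to $0$ modulo $6$ otherwise. Let $\sigma(T)$ consist of one primitive prime divisor of $p^{fe}-1$ for each of them. These primes exceed $n/2$ and divide $|T|$, but divide neither $|\Out(T)|$ nor $Q-1$. This gives~(a), and shows that a subgroup as in~(c) lifts to $\GL_n(Q)$.

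Let $r>s$ correspond to $e$ and $e'$. Since $e,e'>n/2$, the Sylow subgroups of such a subgroup are cyclic, and so it normalizes a subgroup of order $r$. The normalizer of the latter in $\GL_n(Q)$ has order $e(Q^e-1)|\GL_{n-e}(Q)|$. This is prime to $s$, because $e$ is composite, $e'\nmid e$ and $e'>n-e$. Hence~(c) holds.

\textsf{Case 3:} $T$ does not have high rank. Only~(a) is at issue. If $T$ is alternating, sporadic or the Tits group, then $|\Out(T)|\leqslant4$ and any three prime divisors will do. Let $T$ be of Lie type over the field of order $p^f$. Then $|\Out(T)|$ divides $6df$, where $d$ is the number of diagonal outer automorphisms and divides $|T|$. If $f\leqslant6$, take any three prime divisors of $|T|$. If $f>6$, take $p$ and primitive prime divisors of $p^f-1$ and $p^{2f}-1$, with $p^{4f}-1$ replacing the latter for Suzuki groups. The last two primes do not divide $f$, while $p\nmid d$ and $f\leqslant|T|_p$. In all cases $|\Aut(T)|_r\leqslant36|T|_r^2\leqslant|T|_r^8$.
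\end{proof}

The next lemma measures how far a factorization is from passing to a normal subgroup. It is a variant of the order comparison in~\cite[Lemma~9.4(b)]{GLWX}.

\begin{lemma}\label{LemCount}
Let $G=HK$, let $L\trianglelefteq G$, let $\varphi$ be a homomorphism defined on $L$, and let $r$ be a prime. Then
\[
|L^\varphi|_r\leqslant|(H\cap L)^\varphi|_r\,|(K\cap L)^\varphi|_r\,|H:H\cap L|_r.
\]
\end{lemma}

\begin{proof}
There are Sylow $r$-subgroups $H_0$ of $H$ and $K_0$ of $K$ such that $P=H_0K_0$ is a Sylow $r$-subgroup of $G$ (see~\cite[\S1.3]{AFG1992}). If $ab\in L$ with $a\in H_0$ and $b\in K_0$, then the coset $(H_0\cap L)a$ determines the coset $b(K_0\cap L)$. So $P\cap L$ is the union of at most $|H:H\cap L|_r$ double cosets of $H_0\cap L$ and $K_0\cap L$. Now apply $\varphi$.
\end{proof}

\subsection{Some actions on semisimple groups}

\begin{lemma}\label{LemMoved}
Let $W$ be a transitive semisimple permutation group, and let $x$ be a permutation that normalizes $W$ and moves $d$ of its simple factors. Then $\fpr(x)\leqslant(3/4)^{\lceil d/9\rceil}$.
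\end{lemma}

\begin{proof}
Choose a set $I$ of at least $d/3$ simple factors with $I\cap I^x=\emptyset$, and let $W_I$ be their product. It suffices to bound the proportion of fixed points of $x$ in $\omega^{W_I}$, where $\omega$ is fixed by $x$. If $t=(t_T)\in W_I$ and $x$ fixes $\omega^{t^{-1}}$, then $(t^{-1})^xt\in W_\omega$. This element has coordinate $t_T$ at $T$ and $(t_T^{-1})^x$ at $T^x$ for $T\in I$, and its other coordinates are trivial.

Let $T\in I$. If $W_\omega$ does not project onto $T$, then $t_T$ is confined to a proper subgroup. Suppose that it does. If the kernels of the projections of $W_\omega$ to the other factors all projected onto $T$, then so would their iterated commutator. This would give $T\leqslant W_\omega$, which is impossible as $W$ is transitive. So there is a factor $T'\neq T$ such that, on $W_\omega$, the $T$-coordinate is a homomorphic function of the $T'$-coordinate. There are three possibilities.
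\begin{itemize}
\item If $T'\notin I\cup I^x$, then $t_T=1$.
\item If $T'=T^x$, then $t_T$ is inverted by a fixed automorphism of $T$. An automorphism of a nonabelian group inverts at most $3/4$ of its elements.
\item Otherwise $t_T$ is determined by $t_{T''}$ for a fixed $T''\in I\setminus\{T\}$.
\end{itemize}
Join $T$ to $T''$ in the last case. No subgraph of this graph has more edges than vertices, so it is $3$-colorable and has an independent set $J$ with $|J|\geqslant d/9$. Once the coordinates of $t$ outside $J$ are given, each coordinate in $J$ is confined to a set of density at most $3/4$.
\end{proof}

For the rest of the paper, put $R=2^{32}$. The next lemma is in the spirit of the bounds in~\cite{GMP2017} for the index of a transitive normal subgroup. Its proof is elementary and uses the separation argument of~\cite{BBMN1976}.

\begin{lemma}\label{LemThin}
Let $T$ be a nonabelian simple group, let $r$ be a prime divisor of $|T|$, and let $U$ and $Z$ be subgroups of $\Aut(T^n)$ that normalize each other. Suppose that $[U,Z]$ has order prime to $r$ and that all orbits of $Z$ on the $n$ simple factors have length at least $R$. Then $|U|_r\leqslant|\Aut(T)|_r^{n/1000}$.
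\end{lemma}

\begin{proof}
Put $E=[U,Z]\leqslant U\cap Z$. Let $U_0$ and $U_1$ be the kernels of $U$ on the set of $Z$-orbits and on the set of simple factors, respectively. Then $|U:U_0|_r\leqslant r^{n/R}$.

Suppose that an $r$-element $x\in U_1$ centralizes a simple factor $\delta$, and let $z\in Z$. Then $x^z=x[x,z]$ centralizes $\delta^z$. Since $[x,z]$ has order prime to $r$, it follows that $x$ centralizes $\delta^z$. Restricting to one factor from each $Z$-orbit, we obtain $|U_1|_r\leqslant|\Aut(T)|_r^{n/R}$.

It remains to bound $|U_0:U_1|_r$. Let $Q$ be a Sylow $r$-subgroup of $U_0$, and let $\Lambda$ be a $Z$-orbit of length $\ell$. For $Q_1\leqslant Q$, let $F(Q_1)$ be the set of fixed points of $Q_1$ in $\Lambda$. We claim that $\Cen_Z(Q_1)$ is transitive on $F(Q_1)$. Let $\omega,\omega^z\in F(Q_1)$ with $z\in Z$. Both $Q_1$ and $Q_1^{z^{-1}}$ are Sylow $r$-subgroups of $(Q_1E)_\omega=Q_1E_\omega$, so $ez$ normalizes $Q_1$ for some $e\in E_\omega$. Then $[Q_1,ez]\leqslant Q_1\cap E=1$ and $\omega^{ez}=\omega^z$, proving the claim.

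Let $f=|F(Q_1)|$, and suppose that $x\in\Nor_Q(Q_1)$ moves exactly $a>0$ points of $F(Q_1)$. The set of these points meets its image under a random element of $\Cen_Z(Q_1)$ in $a^2/f$ points on average. So if $a^2<f$, then some $z\in\Cen_Z(Q_1)$ moves it off itself. But then $[x,z]\in E$ induces a nontrivial $r$-element on $F(Q_1)$, a contradiction. Hence $a\geqslant\sqrt f$.

Consequently, along a subnormal series of $Q$, the square root of the number of fixed points in $\Lambda$ changes by at least $1/2$ whenever it changes. Every chain of subgroups of $Q$ can be refined to a subnormal series. Thus an irredundant base of $Q^\Lambda$ has at most $2\sqrt\ell$ points, and $|Q^\Lambda|\leqslant\ell^{2\sqrt\ell}\leqslant2^{\ell/1024}$ as $\ell\geqslant R$. Therefore $|U_0:U_1|_r\leqslant2^{n/1024}$. The lemma follows since $2/R+1/1024<1/1000$.
\end{proof}

\subsection{Illustration of the approach}

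A group of large nonsolvable length has a long tower of chief factors $T_i^{n_i}$, each of which permutes the simple factors of the next. In Section~\ref{SecTower} we follow a random chain of simple factors down the tower. We show that a subgroup which is nontrivial at many members of the chain very probably has a long orbit at the next member. In Section~\ref{SecThin} this is applied to the terms of a normal series of $H$. By Lemma~\ref{LemThin}, the outcome is that at most simple factors of a typical layer, $H$ contributes substantially to at most one of the three primes in $\sigma(T_i)$. The same holds for $K$. One prime is then left over, and in Section~\ref{SecProof} this contradicts Lemma~\ref{LemCount}.

Averaging over the levels of a tree is inspired by the theorem of Ab\'ert and Vir\'ag~\cite{AV2005} that solvable groups of $p$-adic tree automorphisms have Hausdorff dimension zero. Here the sets of simple factors need not form a tree, and most of Section~\ref{SecTower} serves to overcome this.

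\section{Towers and long orbits}\label{SecTower}

The main result of this section is Theorem~\ref{ThmLong}. It is stated after the setup in Subsection~\ref{SecSetup} and proved in Subsection~\ref{SecLongProof}.

\subsection{Setup}\label{SecSetup}

Let $C_1,\dots,C_k$ be normal subgroups of $G$ such that each $G/C_i$ has a unique minimal normal subgroup, isomorphic to $T_i^{n_i}$ with $T_i$ nonabelian simple. Let $\Delta_i$ be the set of its $n_i$ simple factors, and let $L_i$ be the kernel of $G$ on $\Delta_i$. We call $(C_1,\dots,C_k)$ a \emph{tower} of length $k$ if $L_{i+1}\leqslant C_i$ for all $i<k$. A subsequence of a tower is again a tower.

\begin{lemma}\label{LemTower}
Every group $G$ has a tower of length $\lambda(G)$. In any tower, $n_{i+1}>2n_i$.
\end{lemma}

\begin{proof}
Let $k=\lambda(G)\geqslant1$. The centralizers in $G$ of the minimal normal subgroups of $G/\Rad(G)$ intersect in $\Rad(G)$. The class of groups of nonsolvable length less than $k$ is closed under subdirect products, so one of these centralizers, say $C_k$, satisfies $\lambda(G/C_k)=k$. As $\Out(T_k)$ is solvable, $\lambda(G/L_k)\geqslant k-1$. The first assertion follows by induction on $|G|$. For the second, $T_i^{n_i}$ is a section of $\Sym(\Delta_{i+1})$, whence $4^{n_i}$ divides $n_{i+1}!$.
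\end{proof}

The subgroups in the next lemma are the single-headed subnormal subgroups of Wielandt~\cite{Wielandt1939}.

\begin{lemma}\label{LemCover}
For $\delta\in\Delta_i$, there is a unique smallest subnormal subgroup $S_\delta$ of $G$ with image $\delta$ in $G/C_i$. It is perfect, and $S_\delta\cap C_i$ is its only maximal normal subgroup. If $N\leqslant G$ is normalized by $S_\delta$ or is subnormal in $G$, then either $S_\delta\leqslant N$ or $N$ centralizes $\delta$.
\end{lemma}

\begin{proof}
Let $S$ be minimal among the subnormal subgroups with image $\delta$. All proper normal subgroups of $S$ lie in $C_i$, and so $S$ is perfect. Suppose that $S$ normalizes $N$ and that $N$ does not centralize $\delta$. As $\delta$ is a component of $NSC_i/C_i$, it lies in $NC_i/C_i$. A sufficiently long commutator $[N,S,\dots,S]$ lies in $N\cap S$ and has image $\delta$. Hence $S\leqslant N$. The statement for subnormal $N$ follows by descending a subnormal series from $G$ to $N$, and it implies the uniqueness of $S$.
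\end{proof}

\begin{hypothesis}\label{Hyp}
Let $(C_1,\dots,C_k)$ be a tower of $G$, put $C_0=G$, and let $D_1,\dots,D_k$ be normal subgroups of $G$ with $L_i\leqslant D_i\leqslant C_{i-1}$. Write $\sigma_i=\sigma(T_i)$. Choose $\delta_i\in\Delta_i$ such that $S_i:=S_{\delta_i}$ moves $\delta_{i+1}$ for each $i<k$. Let $g$ be a uniformly random element of $G$.
\end{hypothesis}

The choice of the $\delta_i$ is possible because $S_i\nleqslant L_{i+1}$. Lemma~\ref{LemCover} gives $S_1>\dots>S_k$, and so $S_i$ moves $\delta_j$ whenever $i<j$. For $X\leqslant G$ and $\delta\in\Delta_i$, put
\[
\Pi(X,\delta)=\{r\in\sigma_i\mid\text{some $r$-element of $X\cap D_i$ does not centralize $\delta$}\}.
\]
Here an element that moves $\delta$ does not centralize it. Note that $\Pi(X,\delta)$ depends only on $XC_i$, since $r$-elements of a quotient lift to $r$-elements.

\begin{theorem}\label{ThmLong}
There are absolute constants $c_1$ and $\rho<1$ such that, under Hypothesis~$\ref{Hyp}$, the following holds for all $X\leqslant G$, $j\leqslant k$ and $u\geqslant1$. The probability that $\Pi(X,\delta_i^g)\neq\emptyset$ for at least $u$ indices $i<j$, while the $X$-orbit of $\delta_j^g$ has length less than $R$, is at most $c_1\rho^u$.
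\end{theorem}

\subsection{Primitive actions}\label{SecPrim}

Throughout this subsection, let $M$ be a subgroup of $G$ acting primitively on some set, with kernel $N$. Fixed point ratios refer to this action. Let $I$ be an interval of indices such that $S_i\leqslant M$ and $S_i\nleqslant N$ for all $i\in I$. For $i\in I$, let $\Omega_i$ be the $M$-orbit of $\delta_i$, and let $Z_i$ be the normal subgroup of $M$ consisting of the elements that centralize every member of $\Omega_i$. If $\Soc(M/N)$ is nonabelian, then let $M^\circ$ be the kernel of $M$ on its set of simple factors.

\begin{lemma}\label{LemFacts}
Let $i\in I$. Then the following statements hold.
\begin{enumerate}[{\rm(a)}]
\item A normal subgroup of $M$ not containing $S_i$ lies in $Z_i$. In particular, $N\leqslant Z_i$.
\item If $i+1\in I$, then $Z_i$ contains the kernel of $M$ on $\Omega_{i+1}$, and hence contains $Z_{i+1}$.
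\item If $\Soc(M/N)$ is nonabelian and $M^\circ\nleqslant Z_i$, then for each $\delta\in\Omega_i$ the group $S_\delta N/N$ is a simple factor of $\Soc(M/N)$, and $S_\delta\cap N=S_\delta\cap C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from Lemma~\ref{LemCover}, and~(b) follows from~(a). In~(c), we have $S_\delta\leqslant M^\circ$ by~(a). As $M^\circ/N$ is solvable modulo the socle, $S_\delta N/N$ is a nontrivial subnormal subgroup of the socle. It has only one maximal normal subgroup, so it is simple.
\end{proof}

\begin{lemma}\label{LemOne}
If $i\in I$, $r\in\sigma_i$, and $x$ is an $r$-element of $M\setminus Z_i$, then $\fpr(x)\leqslant\theta$.
\end{lemma}

\begin{proof}
Since $x\notin N$, we have $\fpr(x)\leqslant1/2$ if $\Soc(M/N)$ is abelian. So assume that it is nonabelian. By Lemma~\ref{LemMoved} we may also assume $x\in M^\circ$. Take $\delta\in\Omega_i$ not centralized by $x$. By Lemma~\ref{LemFacts}(c), $T=S_\delta N/N$ is a simple factor of the socle, and so $S_\delta N=S_{\delta^x}N$. This group does not centralize $\delta$, which forces $\delta^x=\delta$. Hence $x$ induces a nontrivial automorphism of $T\cong\delta$. Being normal in the transitive socle, $T$ has no fixed points. Now apply Lemma~\ref{LemPrimes}(b) to each $x$-invariant $T$-orbit.
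\end{proof}

The construction in the next proof, which retains a long tower while using few generators, is related to the generation results in~\cite{FLP2019}.

\begin{lemma}\label{LemMany}
There is an absolute constant $e_0\geqslant1$ such that, if $a,b\in I$ with $e:=b-a-1\geqslant e_0$, then $\fpr(x)\leqslant2^{-e}$ for all $x\in M\setminus Z_a$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that $y\in M$ moves some $\delta\in\Omega_i$. Take $t_1,t_2\in S_\delta$ whose images generate $\delta$, and put $t_3=t_1t_2$. Modulo $C_i$, the commutator $w_s=[t_s,y]$ is the element $(t_s^{-1},t_s^y)$ of $\delta\times\delta^y$. Thus $\langle w_1,w_2\rangle$ projects onto $\delta$, and $w_1w_2w_3^{-1}$ is the nontrivial element $[t_1,t_2]$ of $\delta$. So the image of $\langle y,y^{t_1},y^{t_2},y^{t_3}\rangle$ in $G/C_i$ contains $\delta$.

For $1\leqslant s\leqslant e$ we now construct a subgroup $Y_s$, generated by $3s+1$ conjugates of $x$ in $M$, and a $Y_s$-orbit $E_s\subseteq\Omega_{a+s}$, such that $|E_s|\geqslant2^{s-1}$ and the image of $Y_s$ in $G/C_{a+s}$ contains all members of $E_s$. By Lemma~\ref{LemFacts}(b), $x$ moves a point of $\Omega_{a+1}$, so the observation provides $Y_1$ and $E_1$.

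Suppose that $Y_s$ and $E_s$ are given. The product $W$ of the members of $E_s$ can be regarded as a minimal normal subgroup of $Y_s/(Y_s\cap Z_{a+s})$. By Lemma~\ref{LemFacts}(b), the kernels of $Y_s$ on its orbits in $\Omega_{a+s+1}$ intersect inside $Z_{a+s}$. Their images cannot all contain the perfect group $W$, for otherwise so would the image of their iterated commutator. Thus $W$ is a section of $\Sym(E)$ for one such orbit $E$, and then $|E|>2|E_s|$ as in Lemma~\ref{LemTower}. One of the generators of $Y_s$ moves a point of $E$. Adjoining the three conjugates given by the observation, we obtain $Y_{s+1}$, with $E_{s+1}\supseteq E$.

Let $Y=Y_e$. Then $Y/(Y\cap Z_{b-1})$, and hence $YN/N$, has at least $2^{e-1}$ nonabelian composition factors. We may assume $\fpr(x)>0$.

First assume that $V=\Soc(M/N)$ is abelian. Write $|[V,x]|=2^d$ with $d$ real, so that $\fpr(x)=2^{-d}$. The group $V_0=[V,Y]$ has order at most $2^{(3e+1)d}$, and the kernel of $YN/N$ on $V_0$ is solvable. Hence
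\[
2^{e-1}\leqslant\log|\Aut(V_0)|\leqslant(3e+1)^2d^2.
\]

Next assume that the socle is nonabelian, and let $d$ be the number of its simple factors moved by $x$. If $M^\circ\nleqslant Z_{b-1}$, then Lemma~\ref{LemFacts}(c) gives $S_b\leqslant S_{b-1}\cap C_{b-1}\leqslant N$, which is false. So $Y/(Y\cap M^\circ)$ has at least $2^{e-1}$ nonabelian composition factors. It is a permutation group moving at most $(3e+1)d$ points, whence $2^{e-1}\leqslant(3e+1)d$.

In both cases $d\geqslant2^{(e-1)/2}/(3e+1)$ and $\fpr(x)\leqslant(3/4)^{d/9}$, using Lemma~\ref{LemMoved} in the second. This is at most $2^{-e}$ for large $e$.
\end{proof}

For $X\leqslant M$, let $\nu(X)$ be the number of $i\in I$ such that $\Pi(X,\delta)\neq\emptyset$ for some $\delta\in\Omega_i$. It is invariant under conjugation in $M$.

\begin{proposition}\label{PropAverage}
There is an absolute constant $\rho\in(0,1)$ such that, for each $X\leqslant M$, the average of $1/|\omega^X|$ over all points $\omega$ is at most $\rho^{\nu(X)}$.
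\end{proposition}

\begin{proof}
By the orbit counting lemma, this average equals the average $\alpha$ of $\fpr(x)$ over $x\in X$. Let $n=\nu(X)\geqslant1$, and let $i_1<\dots<i_n$ be the indices counted. By Lemma~\ref{LemOne}, $X$ fixes a proportion at most $\theta$ of the points, so $\alpha\leqslant(1+\theta)/2$.

For each $s$, the group $X\cap D_{i_s}$ is not contained in $Z_{i_s}$, while for $s>1$ it is contained in $Z_{i_{s-1}}$. Hence $|X:X\cap Z_{i_s}|\geqslant2^s$. For large $n$, take $s=\lfloor n/2\rfloor$ and apply Lemma~\ref{LemMany} with $a=i_s$ and $b=i_n$. This gives
\[
\alpha\leqslant2^{-s}+2^{-(n-s-1)}\leqslant4\cdot2^{-n/2}.
\]
The two bounds together imply the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmLong}}\label{SecLongProof}

Take a chain $G=M_0>M_1>\dots>M_w=G_{\delta_j}$ in which each term is maximal in the previous one. For $t<w$, let
\[
I_t=\{i<j\mid S_i\leqslant M_t\text{ and }S_i\nleqslant M_{t+1}\}.
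\]
These intervals partition $\{1,\dots,j-1\}$. Subsection~\ref{SecPrim} applies to $I_t$ and the action of $M_t$ on the cosets of $M_{t+1}$. Put
\[
X_t=X^{g^{-1}}\cap M_t,\qquad\ell_t=|X_0:X_t|,\qquad\nu_t=\nu(X_t).
\]
Then $\ell_t$ and $\nu_t$ depend only on the coset $M_tg$, and $\ell_w$ is the length of the $X$-orbit of $\delta_j^g$. Given $M_tg$, the coset $M_{t+1}g$ is uniformly distributed among those contained in it, and $\ell_{t+1}/\ell_t$ is the length of its orbit under the stabilizer of $M_tg$ in $X$. By Proposition~\ref{PropAverage}, the conditional expectation of $\ell_t/\ell_{t+1}$ is at most $\rho^{\nu_t}$. Taking these conditional expectations in turn, we obtain
\begin{equation}\label{EqnExp}
\mathbb{E}\big(\ell_w^{-1}\rho^{-(\nu_0+\dots+\nu_{w-1})}\big)\leqslant1.
\end{equation}

Suppose that $g$ lies in the event described in the theorem. From the normal series $D_1\geqslant C_1\geqslant D_2\geqslant C_2\geqslant\cdots$ we see that
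\[
R>\ell_w\geqslant\prod_{i<j}|X_0\cap D_i:(X_w\cap D_i)(X_0\cap C_i)|.
\]
So at most $\log R=32$ of these indices exceed $1$. For the other $i$ we have $\Pi(X_w,\delta_i)=\Pi(X_0,\delta_i)=\Pi(X,\delta_i^g)$. As $X_w\leqslant X_t$ for all $t$, it follows that $\nu_0+\dots+\nu_{w-1}\geqslant u-32$. By~\eqref{EqnExp} and Markov's inequality, the event has probability at most $R\rho^{u-32}$. This completes the proof.

\section{The contribution of one factor}\label{SecThin}

Throughout this section we assume Hypothesis~\ref{Hyp}. We say that the tower has
\begin{itemize}
\item \emph{type I} if $|G:D_i|_r\leqslant r^{n_i/32}$ for all $i$ and all primes $r$;
\item \emph{type II} if $D_i=L_i$ and $T_i$ has high rank for all $i$.
\end{itemize}
Fix a tower together with its type. Let $A\leqslant G$ have a normal series $A=A_0\geqslant\dots\geqslant A_m=1$ with $m\geqslant1$. We call the series \emph{admissible} if each of its factors is semisimple or nilpotent, in type~I, and semisimple or solvable, in type~II.

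\begin{definition}\label{DefThin}
Let $\delta\in\Delta_j$ and $r\in\sigma_j$. We say that $A$ is \emph{$r$-thin} at $\delta$ if there is $X\trianglelefteq A$ such that $r\notin\Pi(X,\delta)$, and either $X=A$ or $|\delta^X|\geqslant R$. We call $\delta$ \emph{exceptional} for $A$ if $A$ is $r$-thin at $\delta$ for at most one $r\in\sigma_j$. The proportion of exceptional points in $\Delta_j$ is denoted by $\varepsilon_j(A)$.
\end{definition}

\begin{theorem}\label{ThmFew}
If $A$ has an admissible series of length $m$, then for each integer $u\geqslant1$,
\[
\varepsilon_1(A)+\dots+\varepsilon_k(A)\leqslant3m(u+c_1k\rho^u).
\]
\end{theorem}

Before the proof, we explain the word ``thin''. Let $\Theta_r(A)$ be the set of points of $\Delta_j$ at which $A$ is $r$-thin. It is $A$-invariant.

\begin{lemma}\label{LemSmall}
The group induced by $A\cap D_j$ on the product of the members of $\Theta_r(A)$ has order with $r$-part at most $|T_j|_r^{n_j/100}$.
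\end{lemma}

\begin{proof}
Let $O=\delta^A\subseteq\Theta_r(A)$, and let $X$ be as in Definition~\ref{DefThin}. Let $U$ and $Z$ be the groups induced by $A\cap D_j$ and $X$ on the product of the members of $O$. Since $X\cap D_j$ is normal in $A$, its $r$-elements centralize all members of $O$. If $X=A$, then $|U|_r=1$. Otherwise, as $[A\cap D_j,X]\leqslant X\cap D_j$, Lemmas~\ref{LemThin} and~\ref{LemPrimes}(a) give $|U|_r\leqslant|T_j|_r^{|O|/100}$. Now multiply over the orbits $O$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmFew}$]
For $0\leqslant s<m$, $j\leqslant k$ and $r\in\sigma_j$, define a normal subgroup $X=X(s,j,r)$ of $A$, with $A_{s+1}\leqslant X\leqslant A_s$, by the first of the following rules that applies.
\begin{enumerate}[(i)]
\item If $A_s/A_{s+1}$ is nilpotent, then $X/A_{s+1}$ is its Hall $r'$-subgroup.
\item If $A_s/A_{s+1}$ is semisimple, then $X/A_{s+1}$ is the normal complement to $(A_s\cap D_j)A_{s+1}/A_{s+1}$ in it.
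\item Otherwise the tower has type~II and $A_s/A_{s+1}$ is solvable, and we put $X=A_s$.
\end{enumerate}
In all cases $XD_j$ contains every $q$-element of $A_s$, for each prime $q\neq r$. As $D_j\leqslant C_i$ for $i<j$, this gives
\begin{equation}\label{EqnPast}
\Pi(X,\delta)\supseteq\Pi(A_s,\delta)\setminus\{r\}\quad\text{for }\delta\in\Delta_i\text{ with }i<j.
\end{equation}
In cases~(i) and~(ii), moreover,
\begin{equation}\label{EqnPresent}
\text{every $r$-element of $X\cap D_j$ lies in $A_{s+1}$.}
\end{equation}

For $0\leqslant s\leqslant m$ and a prime $r$, let $\mu_s(j,r)$ be the number of $i<j$ such that $\Pi(A_s,\delta_i^g)\nsubseteq\{r\}$. We single out two kinds of indices $j$, both depending on $g$.

Call $j$ \emph{unlucky} if there are $s<m$ and $r\in\sigma_j$ such that $\mu_s(j,r)\geqslant u$ while the $X(s,j,r)$-orbit of $\delta_j^g$ has length less than $R$. By~\eqref{EqnPast} and Theorem~\ref{ThmLong}, a given $j$ is unlucky with probability at most $3mc_1\rho^u$.

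Call $j$ \emph{early} if there are $s<m$ and a prime $r$ such that $\mu_s(j,r)<u$ and $\Pi(A_s,\delta_j^g)\nsubseteq\{r\}$. We claim that each $s$ accounts for at most $3u$ early indices. Set aside the first $2u$ indices $j$ with $\Pi(A_s,\delta_j^g)\neq\emptyset$. For any later $j$ and distinct primes $q$ and $r$, we have $\mu_s(j,q)+\mu_s(j,r)\geqslant2u$. Since $\mu_s(j,r)$ is nondecreasing in $j$, at most one prime $r$ satisfies $\mu_s(j,r)<u$ for some later $j$. Each later early index increases the count for this prime, so there are at most $u$ of them. This proves the claim.

As $\delta_j^g$ is uniformly distributed in $\Delta_j$, it now suffices to show that $\delta=\delta_j^g$ is not exceptional when $j$ is neither unlucky nor early. Let $s$ be least such that $\mu_s(j,p)<u$ for some $p\in\sigma_j$; it exists since $A_m=1$. As $j$ is not early, $\Pi(A_s,\delta)\subseteq\{p\}$. If $s=0$, then $A$ is $r$-thin at $\delta$ for both $r\in\sigma_j\setminus\{p\}$. So assume $s>0$. As $j$ is not unlucky, the orbit of $\delta$ under $X(s-1,j,r)$ has length at least $R$ for each $r\in\sigma_j$. In cases~(i) and~(ii), \eqref{EqnPresent} again shows that $A$ is $r$-thin at $\delta$ for both $r\in\sigma_j\setminus\{p\}$.

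In case~(iii), we need to show that $|\Pi(A_{s-1},\delta)|\leqslant1$. Let $B$ and $B_0$ be the subgroups of $\Aut(\delta)$ induced by $A_{s-1}\cap L_j$ and $A_s\cap L_j$. Then $B/B_0$ is solvable, and no prime in $\sigma_j\setminus\{p\}$ divides $|B_0|$. Let $P$ be a Sylow $p$-subgroup of $B_0$. By the Frattini argument, $|B:\Nor_B(P)|$ is a $\sigma_j'$-number, and each composition factor of $\Nor_B(P)$ is abelian or a $\sigma_j'$-group. So $B$ has a Hall $\{q,r\}$-subgroup for all $q,r\in\sigma_j$. By Lemma~\ref{LemPrimes}(c), at most one prime in $\sigma_j$ divides $|B|$, as required.
\end{proof}

\section{Proofs of the main results}\label{SecProof}

Both theorems are consequences of the following proposition.

\begin{proposition}\label{PropMain}
Under Hypothesis~$\ref{Hyp}$, suppose that the tower has type~I or~II, and that $G=HK$, where $H$ and $K$ have admissible series of length $m$. Then $k\leqslant c_2\,m\log(2m)$ for an absolute constant $c_2$.
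\end{proposition}

\begin{proof}
Let $u$ be the least positive integer with $6mc_1\rho^u\leqslant1/20$, so that $u=O(\log(2m))$. Suppose for a contradiction that $k\geqslant120mu$. Then Theorem~\ref{ThmFew} yields an index $j$ with $\varepsilon_j(H)+\varepsilon_j(K)\leqslant1/10$. We drop this index from the notation.

For $r\in\sigma$, let $\Sigma_r=\Theta_r(H)\cap\Theta_r(K)$ and $b_r=n-|\Theta_r(H)|$. At a point that is exceptional for neither factor, each factor fails to be thin for at most one of the three primes. Such a point therefore lies in some $\Sigma_r$. It follows that
\begin{equation}\label{EqnSums}
\sum_{r\in\sigma}|\Sigma_r|\geqslant\frac{9n}{10}\quad\text{and}\quad\sum_{r\in\sigma}b_r\leqslant n+\frac{2n}{10}.
\end{equation}

Fix $r\in\sigma$ and write $t=|T|_r$. Let $\varphi$ be the action of $L$ on the product of the members of $\Sigma_r$, so that $|L^\varphi|_r\geqslant t^{|\Sigma_r|}$. Since $L\leqslant D$, Lemma~\ref{LemSmall} bounds both $|(H\cap L)^\varphi|_r$ and $|(K\cap L)^\varphi|_r$ by $t^{n/100}$. Hence Lemma~\ref{LemCount} gives
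\begin{equation}\label{EqnKey}
t^{|\Sigma_r|}\leqslant t^{2n/100}\,|H:H\cap L|_r.
\end{equation}

First assume that the tower has type~I. The group $(H\cap D)/(H\cap L)$ acts faithfully on $\Delta$ and preserves $\Theta_r(H)$. We use Lemma~\ref{LemSmall} on $\Theta_r(H)$. On its complement we use $(b_r!)_r\leqslant r^{b_r/(r-1)}\leqslant t^{b_r/2}$, which is valid for $r=2$ as $4$ divides $|T|$. This yields
\[
|H:H\cap L|_r\leqslant|G:D|_r\,|H\cap D:H\cap L|_r\leqslant t^{n/32+n/100+b_r/2}.
\]
Substituting into~\eqref{EqnKey} and summing the exponents over $r$, we obtain
\[
\sum_{r\in\sigma}|\Sigma_r|\leqslant\frac{9n}{100}+\frac{3n}{32}+\frac{6n}{10}<\frac{9n}{10},
\]
contradicting~\eqref{EqnSums}.

Next assume that the tower has type~II. Then $r\geqslant7$, and so $|H:H\cap L|_r\leqslant(n!)_r\leqslant t^{n/6}$. Now~\eqref{EqnKey} gives $\sum_r|\Sigma_r|\leqslant6n/100+n/2$, again contradicting~\eqref{EqnSums}.
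\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmMain}$]
Each factor of a generalized Fitting series is semisimple modulo its Fitting subgroup. So $H$ and $K$ have normal series of length $2h$ with nilpotent or semisimple factors, some of which may be trivial.

By Lemma~\ref{LemTower}, $G$ has a tower $(C_1,\dots,C_{\lambda(G)})$. For $i>6$, the group $G/C_{i-6}$ is a section of $\Sym(\Delta_{i-5})$, and $n_{i-5}\leqslant n_i/32$. Hence $|G:C_{i-6}|_r\leqslant r^{n_i/32}$ for all primes $r$. Thus the tower $(C_6,C_{12},\dots)$, with $D_1,D_2,D_3,\dots$ taken to be $G,C_6,C_{12},\dots$, has type~I. Proposition~\ref{PropMain} gives $\lfloor\lambda(G)/6\rfloor\leqslant2c_2\,h\log(4h)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmHigh}$]
A tower of length $\lambda(G)$, with $D_i=L_i$, has type~II. Both $H$ and $K$ have admissible series of length $2l+1$. So Proposition~\ref{PropMain} applies with $m=2l+1$.
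\end{proof}

\begin{remark}
Since subsequences of towers are towers, the last proof gives more. For an arbitrary factorization $G=HK$ with $\lambda(H),\lambda(K)\leqslant l$, any tower of $G$ has only $O(l\log(2l))$ layers of high rank.
\end{remark}

\begin{proof}[Proof of Corollary~$\ref{CorHol}$]
Let $K$ be the projection of $Y$ to $\Aut(N)$, and let $G=N{:}K$. Then $Y$ is a transitive subgroup of $G$ and $K$ is a point stabilizer, so $G=YK$. As $K$ is a quotient of $Y$, we have $h^*(K)\leqslant h$. Since $N$ is normal in $G$, Theorem~\ref{ThmMain} gives $\lambda(N)\leqslant\lambda(G)\leqslant c\,h\log(2h)$.
\end{proof}

\end{document}
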